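\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolic solutions for point charges]{Hyperbolic solutions and scattering for the $N$-body problem of point-charge electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ point charges in $\R^3$ that interact through their Li\'enard--Wiechert fields, in the theories of Wheeler--Feynman, Synge and Dirac. For charges of one sign, and energies below a fixed fraction of the rest energy, we construct solutions defined for all times with arbitrary incoming velocities and impact parameters, and also with arbitrary initial positions and velocities. Neither collinearity, nor symmetry, nor small deflections are assumed.

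We then show that all slow solutions of such systems are hyperbolic at both ends of time and have a Chazy-type expansion. For two charges, a slow solution is determined by its Newtonian data at one instant, or by its scattering data. For distant encounters we obtain existence with charges of any sign and any speeds below that of light.

Each end of a motion is written as a guiding curve plus a perturbation, which is controlled by Hardy's inequality. In between, the convexity of a weighted sum of mutual distances bounds the total radiation force.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the motion of $N\ge2$ point charges in $\R^3$ under their mutual electromagnetic forces. We use Gaussian units in which the speed of light is $1$. The particles have masses $m_i>0$, charges $e_i\neq0$ and positions $x_i(t)$. We put $x=(x_1,\dots,x_N)$, $x_{ij}=x_i-x_j$ and $r_{ij}=|x_{ij}|$, and we denote by $\Omega\subset\R^{3N}$ the set of configurations with pairwise distinct entries.

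\begin{defn}
A \emph{motion} is a curve $x\in C^2(\R,\R^{3N})$ with $\sup|\dot x_i|<1$, $\inf r_{ij}>0$ and $\sup|\ddot x|<\infty$. It is \emph{$\delta$-slow} if $|\dot x_i|\le\delta$ and $r_{ij}\ge1/\delta$ at all times, for all $i\ne j$. It is \emph{hyperbolic} if the limits $a^\pm=\lim_{t\to\pm\infty}\dot x(t)$ exist and belong to $\Omega$.
\end{defn}

Given a motion, the advanced ($s=+$) and retarded ($s=-$) times $t^s=t^s_{ij}(t)$ are the unique solutions of
\begin{equation}\label{eq:delay}
t^s=t+s\,|x_i(t)-x_j(t^s)|.
\end{equation}
With $z=x_i(t)-x_j(t^s)$, $n=z/|z|$ and $w=-s\dot x_j(t^s)$, the Li\'enard--Wiechert fields of the $j$-th charge at $x_i(t)$ are
\begin{equation}\label{eq:LW}
E^s_{ij}=\frac{e_j}{(1-n\cdot w)^3}\left(\frac{(1-|w|^2)(n-w)}{|z|^2}+\frac{n\times\big((n-w)\times\ddot x_j(t^s)\big)}{|z|}\right),\qquad B^s_{ij}=-s\,n\times E^s_{ij}.
\end{equation}
Let $\gamma(v)=(1-|v|^2)^{-1/2}$, $\gamma_i=\gamma(\dot x_i)$ and $M(v)=\gamma(v)(I+\gamma(v)^2v\otimes v)$, so that $M(\dot x_i)\ddot x_i=\frac{\ud}{\ud t}(\gamma_i\dot x_i)$. The equations of motion are
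\begin{equation}\label{eq:main}
m_iM(\dot x_i)\Big(\ddot x_i-\tau_i\gamma_i^{-2}\frac{\ud}{\ud t}(\gamma_i^3\ddot x_i)\Big)=F_i:=e_i\sum_{j\ne i}\sum_{s=\pm}\theta_s\big(E^s_{ij}+\dot x_i\times B^s_{ij}\big),
\end{equation}
where $\tau_i\ge0$, $\theta_\pm\ge0$ and $\theta_++\theta_-=1$. They contain three classical theories:
\begin{itemize}
\item[$(WF)$] $\theta_\pm=1/2$ and $\tau_i=0$: the time-symmetric electrodynamics of Schwarzschild, Tetrode, Fokker, and Wheeler and Feynman \cite{WF};
\item[$(S)$] $\theta_-=1$ and $\tau_i=0$: the retarded equations of Synge \cite{Synge};
\item[$(D)$] $\theta_-=1$ and $\tau_i=2e_i^2/(3m_i)$: the equations of Dirac \cite{Dirac}, which include radiation reaction (see also \cite{Spohn}).
\end{itemize}
A \emph{solution} is a motion that satisfies \eqref{eq:main} for every $t\in\R$, with $x_i\in C^3$ when $\tau_i>0$. Since accelerations are bounded, runaway solutions are excluded.

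\medskip

Whether \eqref{eq:main} has solutions with given positions and velocities, or with given incoming data, is an old open question; see the discussions in \cite{BDD,BDDH}. The delays depend on the unknown and are unbounded. In the case $(WF)$ they also point in both directions of time, so there is no local solution to be continued. Moreover, the force contains the accelerations at the shifted times. This last term vanishes when the particles move on a line, and the known global results are mostly confined to that situation.

\begin{thm}
Consider the equations $(WF)$ with $N=2$.
\begin{itemize}
\item[$(i)$] (Schild, 1963 \cite{Schild}) Opposite charges admit solutions in which they turn uniformly on concentric circles.
\item[$(ii)$] (Driver, 1979 \cite{Driver79}) Two identical charges, at rest at $t=0$ and far enough apart, have a unique solution that is collinear and symmetric.
\item[$(iii)$] (Bauer, 1997 \cite{Bauer}; Bauer, Deckert, D\"urr and Hinrichs, 2017 \cite{BDDH}) Two charges of the same sign on a line admit global solutions with prescribed asymptotic data.
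\end{itemize}
\end{thm}

Still on a line, the equations $(S)$ were studied by Driver \cite{Driver63,Driver69}, and solutions of $(WF)$ on a half-line of times were obtained in \cite{DH}. In $\R^3$, the paper \cite{BDD} treats rigid extended charges and solves the equations on bounded time intervals, the trajectories being prescribed outside. The persistence of periodic orbits under small delays is studied in \cite{YGL}. We know of no earlier theorem that gives global solutions of \eqref{eq:main} in $\R^3$ for an open set of data, even when $N=2$.

For instantaneous forces much more is known. Chazy \cite{Chazy} found that hyperbolic solutions of the Newtonian problem have the form $at+\Gamma\log t+\xi+o(1)$. Solutions with prescribed asymptotic velocity were constructed in \cite{MV,PT,BPT,Wu}, and all solutions of the repulsive Coulomb problem are hyperbolic (see \cite{Rein}). Our purpose is to carry this picture over to \eqref{eq:main}.

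\subsection{Main results of this paper.}
If all the charges move uniformly, their advanced and retarded fields agree and are given by Heaviside's formula. The acceleration that these fields produce is
\begin{equation}\label{eq:H}
H_i(x,v)=\frac{e_i}{m_i}M(v_i)^{-1}\sum_{j\ne i}\big(\mathsf E_{ij}+v_i\times(v_j\times\mathsf E_{ij})\big),\qquad
\mathsf E_{ij}=\frac{e_j(1-|v_j|^2)\,x_{ij}}{(|x_{ij}|^2-|x_{ij}\times v_j|^2)^{3/2}}.
\end{equation}
It is odd and homogeneous of degree $-2$ in $x$. To every $a\in\Omega$ with $|a_i|<1$ we attach the \emph{guiding curve}
\begin{equation}\label{eq:guide}
r_a(t)=at-\sgn(t)\,H(a,a)\log|t|,\qquad\text{for which}\quad\ddot r_a(t)=H(at,a).
\end{equation}
The Coulomb acceleration and the Coulomb energy are
\[
\Cc_i(x)=\sum_{j\ne i}\Cc_{ij}(x),\qquad \Cc_{ij}(x)=\frac{e_ie_j}{m_i}\frac{x_{ij}}{r_{ij}^3},\qquad
\mathcal E(x,v)=\frac12\sum_im_i|v_i|^2+\sum_{i<j}\frac{e_ie_j}{r_{ij}}.
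\]
The positive constants $\eta_0,\delta_0,C_1$ below depend only on $N$ and on the $m_i,e_i,\tau_i$. They satisfy $C_1\eta_0\le\delta_0$.

\begin{thm}[Prescribed scattering data]\label{thm:scatt}
Let the charges have the same sign. For every $a\in\Omega$ with $\frac12\sum m_i|a_i|^2<\eta_0^2$ and every $\xi\in\R^{3N}$, there is a $\delta_0$-slow solution of \eqref{eq:main} such that
\[
x(t)=r_a(t)+\xi+O\big(|t|^{-1}\log|t|\big),\qquad\text{as }t\to-\infty.
\]
\end{thm}

\begin{thm}[Prescribed positions and velocities]\label{thm:cauchy}
Let the charges have the same sign and let $0<\eta\le\eta_0$. For every $q\in\Omega$ and $v\in\R^{3N}$ with $\mathcal E(q,v)\le\eta^2$, there is a $C_1\eta$-slow solution of \eqref{eq:main} with $x(0)=q$ and $\dot x(0)=v$. It satisfies
\[
\int_\R|\ddot x-\Cc(x)|\,\ud t\le C_1\eta^2.
\]
\end{thm}

\begin{rem}
Only the energy is restricted. Head-on encounters, deflections by large angles and sequences of encounters on unrelated length scales are all allowed.
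\end{rem}

\begin{thm}[Final evolution]\label{thm:asym}
Let the charges have the same sign. Every $\delta_0$-slow solution is hyperbolic, and there are $\xi^\pm\in\R^{3N}$ such that
\[
x(t)=r_{a^\pm}(t)+\xi^\pm+O\big(|t|^{-1}\log|t|\big),\qquad\text{as }t\to\pm\infty.
\]
\end{thm}

\begin{thm}[Uniqueness for two charges]\label{thm:unique}
Let $N=2$. Two $\delta_0$-slow solutions with the same positions and velocities at one instant coincide, whatever the signs of the charges. If $e_1e_2>0$, the same is true of two $\delta_0$-slow solutions with the same $(a^-,\xi^-)$, or with the same $(a^+,\xi^+)$.
\end{thm}

Thus two like charges of low energy have, among slow solutions, the same degrees of freedom as in Newtonian mechanics, and their scattering map $(a^-,\xi^-)\mapsto(a^+,\xi^+)$ is well defined and injective. Our last result allows relativistic speeds and attraction, provided that the particles pass far from each other.

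\begin{thm}[Distant encounters]\label{thm:distant}
Let the charges be arbitrary. Let $v\in\Omega$ with $|v_i|<1$, and let $q+tv\in\Omega$ for all $t\in\R$. For every sufficiently large $L$ there is a hyperbolic solution of \eqref{eq:main} with $x(0)=Lq$ and $\dot x(0)=v$.
\end{thm}

\begin{rem}
We make no claim about close encounters at relativistic energies, about bound motions, or about uniqueness for $N\ge3$.
\end{rem}

\subsection{Guiding curves, renormalization and convexity.}
Our treatment of the ends of a motion resembles the work of Berti, Polimeni and Terracini \cite{BPT} on homogeneous potentials, which builds on \cite{PT,BDFT}. There the solution is a guiding curve plus a perturbation. The guiding curve is corrected until its error is small enough at infinity, and its contribution is subtracted. What remains of the force is absorbed by Hardy's inequality, if necessary after moving the initial time far enough. We borrow this last step, with the curve \eqref{eq:guide}, in the proof of Theorem~\ref{thm:scatt}.

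In \cite{BPT} the perturbation is then found by minimizing a renormalized action. The equations $(S)$ and $(D)$ are not variational, and we obtain solutions by a fixed point argument for the defect $\ddot x-\Cc(x)$. The estimate that closes this argument is an $L^1$ bound. For repulsive forces the sum $\sum m_im_jr_{ij}$ is convex in time, a classical fact of Morawetz type (compare \cite{Lavine}). This bounds $\int|\ddot x|$, and the shifts of time, however large, change such integrals only by a bounded factor.

Two further devices are borrowed. The integral form of the radiation reaction is that of Rohrlich \cite{Rohrlich} and Hale and Stokes \cite{HS}. The uniqueness proof is a contraction argument in the spirit of Driver \cite{Driver69,Driver79}.

\subsection{Outline of the paper}
Section~\ref{sec:setting} rewrites \eqref{eq:main} as an integral equation and collects the basic inequalities. Theorems~\ref{thm:cauchy} and~\ref{thm:distant} are proved in Section~\ref{sec:existence}. In Section~\ref{sec:asymptotic} we estimate the distance from the guiding curves and deduce Theorems~\ref{thm:asym} and~\ref{thm:scatt}. Section~\ref{sec:unique} contains the proof of Theorem~\ref{thm:unique}.

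\section{The functional setting}\label{sec:setting}

Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $N,m_i,e_i,\tau_i$, and $\delta\le\delta_0$ with $\delta_0$ small. Constants $C_x$ may also depend on the motion.

Set $f_i=m_i^{-1}M(\dot x_i)^{-1}F_i$. By \eqref{eq:LW},
\begin{equation}\label{eq:f}
f_i(t)=\sum_{j\ne i}\sum_s\theta_s\frac{e_ie_j}{m_i}\Big(P_s\big(z,\dot x_i(t),\dot x_j(t^s)\big)+Q_s\big(z,\dot x_i(t),\dot x_j(t^s)\big)\,\ddot x_j(t^s)\Big).
\end{equation}
The vector $P_s$ and the matrix $Q_s$ are smooth for $z\neq0$ and speeds less than $1$. They are homogeneous in $z$, of degrees $-2$ and $-1$ respectively, and $P_s(z,0,0)=z/|z|^3$.

For $u\ge0$, let $t^u=t^u_i(t)\ge t$ be defined by $\int_t^{t^u}\gamma_i^{-1}=\tau_iu$, and put
\begin{equation}\label{eq:G}
\Gc_i[x](t)=\int_0^{\infty}e^{-u}\,\frac{\gamma_i(t^u)^3}{\gamma_i(t)^3}\,f_i(t^u)\,\ud u.
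\end{equation}

\begin{prop}[Integral form]\label{prop:integral}
A motion is a solution if and only if $\ddot x=\Gc[x]$. If a sequence of motions $x^k$ converges to $x$ in $C^2_{\rm loc}$, with uniform bounds in the definition of a motion, then $\Gc[x^k]\to\Gc[x]$ locally uniformly.
\end{prop}

\begin{proof}
If $\tau_i=0$, then $\Gc_i=f_i$. If $\tau_i>0$, let $A=\gamma_i^3\ddot x_i$ and let a prime denote the derivative with respect to the proper time of the $i$-th particle. Then \eqref{eq:main} reads $A-\tau_iA'=\gamma_i^3f_i$. The right-hand side is bounded and continuous, and the only bounded solution is $A=\gamma_i^3\Gc_i[x]$.

The times $t^s$ and $t^u$ depend continuously on the motion, locally uniformly in $t$. The last assertion therefore follows by dominated convergence.
\end{proof}

Differentiating the definitions of the two time maps gives
\begin{equation}\label{eq:jac}
\frac{\ud t^s}{\ud t}=\frac{1+s\,n\cdot\dot x_i(t)}{1+s\,n\cdot\dot x_j(t^s)},\qquad \frac{\ud t^u}{\ud t}=\frac{\gamma_i(t^u)}{\gamma_i(t)}.
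\end{equation}
Now let $x$ be $\delta$-slow. Then $|z-x_{ij}(t)|\le\delta|z|$ and $t^u-t\le Cu$. The composite shift $\sigma=\sigma^{s,u}_{ij}=t^s_{ij}\circ t^u_i$ satisfies
\begin{equation}\label{eq:sigma}
\frac14\le\frac{\ud\sigma}{\ud t}\le4,\qquad|\sigma(t)-t|\le C\big(r_{ij}(t)+u\big).
\end{equation}
Since $r_{ij}(t)\le r_{ij}(0)+2\delta|t|$, it follows that
\begin{equation}\label{eq:sigma2}
|\sigma(t)-t|\le\tfrac12|t|+C_x(1+u).
\end{equation}
We introduce the positive operators
\[
\Sc_{ij}g(t)=\sum_s\int_0^\infty e^{-u/2}g\big(\sigma^{s,u}_{ij}(t)\big)\,\ud u.
\]
By \eqref{eq:sigma}, their norms on $L^1(\R)$ and on $L^\infty(\R)$ are at most $C$.

\begin{prop}[Distance from the Coulomb force]\label{prop:defect}
Every $\delta$-slow motion satisfies, at all times,
\begin{equation}\label{eq:defect}
\big|\Gc_i[x]-\Cc_i(x)\big|\le C\sum_{j\ne i}\Big(\frac{\delta}{r_{ij}^2}+\frac{1}{r_{ij}}\,\Sc_{ij}|\ddot x_j|\Big).
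\end{equation}
In particular, $\sup|\ddot x|\le C\delta^2$ for every $\delta$-slow solution.
\end{prop}

\begin{proof}
By \eqref{eq:f} and $|z-x_{ij}|\le\delta|z|$,
\[
|f_i-\Cc_i(x)|\le C\sum_{j,s}\big(\delta r_{ij}^{-2}+r_{ij}^{-1}|\ddot x_j(t^s)|\big).
\]
We use this at the time $t^u$. We have $|x_{ij}(t^u)-x_{ij}(t)|\le C\delta u$, and both distances are at least $1/\delta$. Hence $r_{ij}(t^u)/r_{ij}(t)$ and its inverse are at most $1+C\delta^2u$, and
\[
|\Cc_{ij}(x(t^u))-\Cc_{ij}(x(t))|\le C\delta^2(1+u)^4r_{ij}(t)^{-2}.
\]
The quotient of Lorentz factors in \eqref{eq:G} is $1+O(\delta^2)$, and powers of $1+u$ are absorbed by $e^{-u/2}$. This proves \eqref{eq:defect}. For a solution it gives $\sup|\ddot x|\le C\delta^2+C\delta\sup|\ddot x|$, and the supremum is finite.
\end{proof}

For a cluster $K\subset\{1,\dots,N\}$ with at least two elements we write
\[
S_K=\sum_{i<j,\ i,j\in K}m_im_jr_{ij},\qquad\Phi_K=\sum_{i<j,\ i,j\in K}r_{ij}^{-2}.
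\]
The subscript is dropped when $K$ contains all the particles.

\begin{prop}[Convexity]\label{prop:convex}
Let the charges have the same sign. Along every $C^2$ curve in $\Omega$,
\begin{equation}\label{eq:convex}
|\dot S_K|\le C\max_{i,j\in K}|\dot x_{ij}|,\qquad
\ddot S_K\ge c\,\Phi_K-C\sum_{i\in K}\Big|\ddot x_i-\sum_{j\in K\setminus\{i\}}\Cc_{ij}(x)\Big|.
\end{equation}
\end{prop}

\begin{proof}
The first bound is clear. Let $n_{ij}=x_{ij}/r_{ij}$ and $b_i=\sum_{j\in K\setminus\{i\}}m_jn_{ij}$. Since $\ddot r_{ij}\ge n_{ij}\cdot\ddot x_{ij}$, we have $\ddot S_K\ge\sum_{i\in K}m_i\ddot x_i\cdot b_i$. The internal Coulomb accelerations contribute to this sum the amount
\[
\sum_{i<k}\frac{e_ie_k}{r_{ik}^2}\,n_{ik}\cdot(b_i-b_k)=\sum_{i<k}\frac{e_ie_k}{r_{ik}^2}\Big(m_i+m_k+\sum_{j\ne i,k}m_j\,n_{ik}\cdot(n_{ij}-n_{kj})\Big),
\]
where all indices lie in $K$. Each product $n_{ik}\cdot(n_{ij}-n_{kj})$ is nonnegative, because $x_{ik}=x_{ij}-x_{kj}$ and the map $p\mapsto p/|p|$ is monotone. As the $b_i$ are bounded, \eqref{eq:convex} follows.
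\end{proof}

\begin{prop}[Hardy inequality]\label{prop:hardy}
Let $-T<t_1<0$, and let $\varphi\in C^2([-T,t_1])$ satisfy $\varphi(-T)=\dot\varphi(-T)=0$. Then
\[
\int_{-T}^{t_1}|\varphi|^2\,\ud t\le4\int_{-T}^{t_1}t^2|\dot\varphi|^2\,\ud t\le\frac{16}{9}\int_{-T}^{t_1}t^4|\ddot\varphi|^2\,\ud t.
\]
\end{prop}

\begin{proof}
Let $p\ge0$ and $\psi(-T)=0$. We integrate by parts and discard the boundary term at $t_1$, which has the favourable sign. This gives $(p+1)\int|t|^p|\psi|^2\le2\int|t|^{p+1}|\psi||\dot\psi|$. By the Cauchy--Schwarz inequality, $\int|t|^p|\psi|^2\le4(p+1)^{-2}\int|t|^{p+2}|\dot\psi|^2$. Take $(p,\psi)=(0,\varphi)$ and $(p,\psi)=(2,\dot\varphi)$.
\end{proof}

\section{Existence of global solutions}\label{sec:existence}

In both proofs of this section we apply the Schauder--Tychonoff theorem in the space $C(\R,\R^{3N})$, with the topology of locally uniform convergence.

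\subsection{Charges of one sign at low energy}

The unknown is the defect $h=\ddot x-\Cc(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Let
\[
\Kc=\Big\{h\ :\ \sup|h|\le\eta^4,\quad\Lip h\le\eta^4,\quad\int_\R|h|\,\ud t\le\eta\Big\}.
\]
This set is convex. It is compact by the Ascoli--Arzel\`a theorem and Fatou's lemma.

\smallskip
\emph{Step 1. The forced Coulomb problem.} For $h\in\Kc$, let $x=x^h$ solve
\[
\ddot x=\Cc(x)+h(t),\qquad x(0)=q,\quad\dot x(0)=v.
\]
The potential energy is positive, so
\[
|\dot{\mathcal E}|=\Big|\sum_im_i\dot x_i\cdot h_i\Big|\le C\sqrt{\mathcal E}\,|h|.
\]
Therefore $\sqrt{\mathcal E}\le C\eta$ as long as $x$ exists. It follows that $x$ exists on $\R$ and that
\begin{equation}\label{eq:bounds}
|\dot x|\le C\eta,\qquad r_{ij}^{-1}\le C\eta^2,\qquad|\ddot x|\le C\eta^4,\qquad\Lip\ddot x\le C\eta^4.
\end{equation}
In particular, $x$ is a $C\eta$-slow motion. Integrating \eqref{eq:convex} over bounded intervals, we obtain
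\begin{equation}\label{eq:L1h}
\int_\R\Phi\,\ud t\le C\sup|\dot S|+C\int_\R|h|\,\ud t\le C\eta,\qquad\text{and hence}\qquad\int_\R|\ddot x|\,\ud t\le C\eta.
\end{equation}

\smallskip
\emph{Step 2. Invariance of $\Kc$.} Define $\mathcal T(h)=\Gc[x^h]-\Cc(x^h)$. We use \eqref{eq:defect} with $\delta=C\eta$, together with \eqref{eq:bounds}, \eqref{eq:L1h} and the boundedness of the $\Sc_{ij}$. This yields
\begin{equation}\label{eq:T}
\sup|\mathcal T(h)|\le C\eta\cdot\eta^4+C\eta^2\cdot\eta^4\le C\eta^5,\qquad
\int_\R|\mathcal T(h)|\,\ud t\le C\eta\cdot\eta+C\eta^2\cdot\eta\le C\eta^2.
\end{equation}

For the Lipschitz constant, observe that $|z|^{-1}\le C\eta^2$ and $|\dot z|\le C\eta$, and that the derivatives in \eqref{eq:jac} are at most $2$. So the terms $P_s$ in \eqref{eq:f}, and likewise $\Cc(x)$, have Lipschitz constant at most $C\eta^7$. The matrices $Q_s$ are bounded by $C\eta^2$ and have Lipschitz constant at most $C\eta^5$. Hence $|f_i|\le C\eta^4$ and $\Lip f_i\le C\eta^6$. The quotient of Lorentz factors in \eqref{eq:G} has Lipschitz constant at most $C\eta^5$, uniformly in $u$. We conclude that $\Lip\mathcal T(h)\le C\eta^6$. Thus $\mathcal T(\Kc)\subset\Kc$ if $\eta_0$ is small.

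\smallskip
\emph{Step 3. Conclusion.} By continuous dependence for ordinary differential equations, the map $h\mapsto x^h$ is continuous from $\Kc$ to $C^2_{\rm loc}$. By Proposition~\ref{prop:integral} and \eqref{eq:bounds}, $\mathcal T$ is continuous, so it has a fixed point $h$. The motion $x^h$ satisfies $\ddot x=\Gc[x]$ and is therefore a solution. The stated estimates are \eqref{eq:bounds} and \eqref{eq:T}.
\end{proof}

\subsection{Distant encounters}

Here the unknown is the acceleration itself, and constants may depend on $q$ and $v$.

\begin{proof}[Proof of Theorem~\ref{thm:distant}]
Let $\ell(t)=L+|t|$. For a number $A$ to be chosen, consider the convex compact set
\[
\Kc=\{h\ :\ |h|\le A\ell^{-2},\ \Lip h\le1\}.
\]
For $h\in\Kc$, define $x$ by $\ddot x=h$, $x(0)=Lq$ and $\dot x(0)=v$. Then
\[
|\dot x-v|\le A/L,\qquad|x-Lq-tv|\le A|t|/L.
\]
By hypothesis, $|L(q_i-q_j)+t(v_i-v_j)|$ is comparable to $\ell(t)$. So, when $L$ is large in terms of $A$, the speeds stay below a fixed $v_0<1$ and $c\ell\le r_{ij}\le C\ell$, with constants independent of $A$.

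Both $r_{ij}(t)$ and $r_{ij}(t^s)$ lie between $(1-v_0)|z|$ and $(1+v_0)|z|$. Hence $|z|$, $\ell(t)$ and $\ell(t^s)$ are comparable. From \eqref{eq:f} and \eqref{eq:jac} we get
\[
|f_i|\le C\ell^{-2}+CA\ell^{-3},\qquad\Lip f_i\le C_A/L.
\]
Since $\ell(t)\le(1+Cu)\ell(t^u)$, it follows that
\[
|\Gc[x]|\le C'(1+A/L)\ell^{-2},\qquad\Lip\Gc[x]\le C'_A/L,
\]
with $C'$ independent of $A$. Choose $A=2C'$ and then $L$ large. The map $h\mapsto\Gc[x]$ sends $\Kc$ continuously into itself, and a fixed point gives a solution. Its limit velocities exist and lie within $A/L$ of $v$, so they belong to $\Omega$.
\end{proof}

\section{Asymptotic estimates on the distance from the guiding curves}\label{sec:asymptotic}

In this section all the charges have the same sign.

\subsection{Limit velocities}

We first extend \eqref{eq:L1h} to all slow solutions.

\begin{prop}\label{prop:L1}
Every $\delta$-slow solution satisfies $\int_\R(\Phi+|\ddot x|)\,\ud t\le C\delta$. In particular, the limits $a^\pm$ exist.
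\end{prop}

\begin{proof}
Let $\omega(t)=(1+|t|/L)^{-2}$, with $L$ larger than the constant $C_x$ in \eqref{eq:sigma2}. Then $\omega(t)\le C(1+u)^2\omega(\sigma(t))$. A change of variable gives $\int\omega\,\Sc_{ij}g\le C\int\omega g$ for $g\ge0$, with $C$ independent of $x$ and $L$.

The integrals
\[
X=\int_\R\omega\Phi,\qquad Y=\int_\R\omega|\ddot x|,\qquad Z=\int_\R\omega|\ddot x-\Cc(x)|
\]
are finite. We have $Y\le CX+Z$, and $Z\le C\delta(X+Y)$ by \eqref{eq:defect}. Hence $Z\le C\delta X$ and $Y\le CX$. By \eqref{eq:convex},
\[
cX\le-\int_\R\dot\omega\,\dot S\,\ud t+CZ\le C\delta+C\delta X.
\]
Thus $X+Y\le C\delta$. Let $L\to\infty$.
\end{proof}

\begin{prop}\label{prop:hyp}
Every $\delta$-slow solution is hyperbolic.
\end{prop}

\begin{proof}
We treat $t\to+\infty$. The estimates of Section~\ref{sec:setting} do not distinguish between the two directions of time, so the other case is identical.

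Suppose that $K$ is a maximal set of particles with the same limit velocity, and that it has at least two elements. Then $\dot S_K\to0$ and $t^2\Phi_K\to\infty$. On the other hand, $r_{ij}^{-1}\le C_x/(1+t)$ for $i\in K$, $j\notin K$ and $t\ge0$.

For $T\ge1$, let $\omega(t)=\min\{1,t_+/T\}^2$, where $t_+=\max\{t,0\}$. By \eqref{eq:sigma2},
\[
\omega(t)\le8\,\omega(\sigma(t))+C_x(1+u)^2T^{-2}.
\]
Together with Proposition~\ref{prop:L1}, this gives
\[
\int\omega\,\Sc_{ij}|\ddot x_j|\le C\int\omega|\ddot x_j|+C_xT^{-2}.
\]
If $i\in K$ and $j\notin K$, then $\omega/r_{ij}\le C_x/T$, and so
\[
\int\omega\big(r_{ij}^{-2}+r_{ij}^{-1}\Sc_{ij}|\ddot x_j|\big)\le C_x/T.
\]
Now set
\[
X=\int\omega\Phi_K,\qquad Y=\sum_{i\in K}\int\omega|\ddot x_i|,\qquad Z=\sum_{i\in K}\int\omega\Big|\ddot x_i-\sum_{j\in K\setminus\{i\}}\Cc_{ij}(x)\Big|.
\]
Then $Y\le CX+Z$, and $Z\le C\delta(X+Y)+C_x/T$ by \eqref{eq:defect}. Hence $Z\le C\delta X+C_x/T$.

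Let $\bar S(T)=T^{-1}\int_0^TS_K\,\ud t$. Since $\dot S_K\to0$, an integration by parts and \eqref{eq:convex} give
\[
-2\,\bar S'(T)=-\frac2{T^2}\int_0^Tt\,\dot S_K\,\ud t=\int_0^\infty\omega\,\ddot S_K\,\ud t\ge\frac c2X-\frac{C_x}T.
\]
But $TX\ge T\int_T^{2T}\Phi_K\,\ud t\to\infty$. So $\bar S$ is eventually decreasing, and therefore bounded. However, Jensen's inequality and Proposition~\ref{prop:L1} yield
\[
\bar S(T)^{-2}\le\frac1T\int_0^TS_K^{-2}\,\ud t\le\frac CT\int_\R\Phi\,\ud t\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\subsection{The renormalized equation}

Near a hyperbolic end, \eqref{eq:main} reduces to an ordinary differential equation with a small remainder. The hypothesis of the next statement involves a single instant.

\begin{prop}\label{prop:reduction}
Let $a\in\Omega$ with $|a_i|\le\delta$, and let $g=\min_{i<j}|a_i-a_j|$. There are constants $T_a$ and $C_a$ with the following property. If a $\delta$-slow solution satisfies
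\begin{equation}\label{eq:near}
|x(t)-at|\le\frac{g|t|}{100},\qquad|\dot x(t)-a|\le\frac g{100}
\end{equation}
at some time with $|t|\ge T_a$, then at that time
\begin{equation}\label{eq:reduction}
|\ddot x(t)-H(x(t),\dot x(t))|\le C_a|t|^{-3}.
\end{equation}
\end{prop}

\begin{proof}
Let $I_k=\{t':|t'-t|\le k|t|/4\}$ for $k=1,2,3$. Implicit constants may depend on $a$, but not on the solution.

\smallskip
\emph{Step 1. The particles stay apart on $I_3$.} Let $J\subset I_3$ be the largest interval containing $t$ on which all the $r_{ij}$ are at least $g|t|/8$. By \eqref{eq:defect}, on $J$ we have
\begin{equation}\label{eq:onJ}
|\ddot x|\le C_at^{-2}+C_a|t|^{-1}\sum_{i\ne j}\Sc_{ij}|\ddot x_j|.
\end{equation}
Proposition~\ref{prop:L1} then gives $\int_J|\ddot x|\le C_a/|t|$. If $T_a$ is large, \eqref{eq:near} implies that $|x(t')-at'|\le g|t|/50$ on $J$. Hence
\[
g|t|/5\le r_{ij}\le4\delta|t|\qquad\text{on }J,
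\]
and so $J=I_3$.

\smallskip
\emph{Step 2. Size of the accelerations.} By \eqref{eq:onJ} and the last assertion of Proposition~\ref{prop:defect}, $\ddot x=O(|t|^{-1})$ on $I_3$. By \eqref{eq:sigma}, $\sigma$ maps $I_2$ into $I_3$ when $u\le c|t|$. Larger values of $u$ contribute an exponentially small amount to $\Sc_{ij}|\ddot x_j|$. Using \eqref{eq:onJ} again, we find $\ddot x=O(t^{-2})$ on $I_2$.

\smallskip
\emph{Step 3. Comparison with uniform motions.} Let $t'\in I_1$, so that $t^s_{ij}(t')\in I_2$. The terms with $Q_s$ in $f_i(t')$ are $O(|t|^{-3})$. On $I_2$, the curve $x_j$ differs from its tangent line at $t'$ by $O(1)$ in position and by $O(|t|^{-1})$ in velocity.

Replace $x_j$ by this line. Since \eqref{eq:delay} is the fixed point equation of a contraction, $t^s$ and $z$ change by $O(1)$. Consequently $P_s$ changes by $O(|t|^{-3})$. For uniform motions the fields are those of \eqref{eq:H}, and we obtain
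\[
f_i(t')=H_i(x(t'),\dot x(t'))+O(|t|^{-3}),\qquad t'\in I_1.
\]
The derivative of $H(x,\dot x)$ is $O(|t|^{-3})$ on $I_1$. So, for $u\le c|t|$,
\[
f_i(t^u)=H_i(x(t),\dot x(t))+O\big((1+u)|t|^{-3}\big),\qquad\gamma_i(t^u)/\gamma_i(t)=1+O(ut^{-2}).
\]
Inserting this in \eqref{eq:G} proves \eqref{eq:reduction}.
\end{proof}

Suppose that \eqref{eq:near} holds. On the segment from $(at,a)$ to $(x(t),\dot x(t))$ we have $\partial_xH=O(|t|^{-3})$ and $\partial_vH=O(t^{-2})$. Subtracting the equation \eqref{eq:guide} of the guiding curve from \eqref{eq:reduction}, we arrive at the renormalized equation, in the form
\begin{equation}\label{eq:renorm}
|\ddot x-\ddot r_a|\le C_a\Big(\frac{1+|x-at|}{|t|^3}+\frac{|\dot x-a|}{t^2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By Proposition~\ref{prop:hyp}, condition \eqref{eq:near} holds with $a=a^\pm$ when $\pm t$ is large. Then \eqref{eq:reduction} gives $\ddot x=O(t^{-2})$. Hence $\dot x-a=O(|t|^{-1})$ and $x-at=O(\log|t|)$. By \eqref{eq:renorm},
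\begin{equation}\label{eq:second}
\ddot x-\ddot r_a=O\big(|t|^{-3}\log|t|\big).
\end{equation}
Since $\dot x-\dot r_a\to0$, two integrations complete the proof.
\end{proof}

\subsection{Solutions with prescribed scattering data}

We start solutions on the guiding curve at a time $-T$ and let $T\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:scatt}]
Constants may now depend on $a$ and $\xi$, but not on $T$. For large $T$, the data
\[
x(-T)=r_a(-T)+\xi,\qquad\dot x(-T)=\dot r_a(-T)
\]
have energy less than $\eta_0^2$. The equations are invariant under translations of time. So the proof of Theorem~\ref{thm:cauchy} provides a $\delta_0$-slow solution $x^T$ with these data, which satisfies \eqref{eq:bounds} with $\eta=\eta_0$. We write
\[
x^T=r_a+\xi+\varphi,\qquad\text{so that}\quad\varphi(-T)=\dot\varphi(-T)=0.
\]

\smallskip
\emph{Step 1. Estimate of the perturbation.} Fix a large $T_0\ge T_a$ and let $T>T_0$. Let $[-T,t_*]$ be the largest interval of this form contained in $[-T,-T_0]$ on which
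\begin{equation}\label{eq:boot}
|\varphi(t)|\le g|t|/200,\qquad|\dot\varphi(t)|\le g/200.
\end{equation}
On this interval \eqref{eq:near} holds, and \eqref{eq:renorm} becomes
\[
|\ddot\varphi|\le C\Big(\frac{\log|t|}{|t|^3}+\frac{|\varphi|}{|t|^3}+\frac{|\dot\varphi|}{t^2}\Big).
\]
For $t_1\in(-T,t_*]$, let $\mathcal I(t_1)=\int_{-T}^{t_1}t^4|\ddot\varphi|^2\,\ud t$. By Proposition~\ref{prop:hardy},
\[
\mathcal I(t_1)\le C\frac{\log^2|t_1|}{|t_1|}+\frac C{T_0^2}\int_{-T}^{t_1}\big(|\varphi|^2+t^2|\dot\varphi|^2\big)\,\ud t\le C\frac{\log^2|t_1|}{|t_1|}+\frac C{T_0^2}\,\mathcal I(t_1).
\]
If $T_0$ is large, the last term is absorbed on the left. The Cauchy--Schwarz inequality gives $|\dot\varphi(t)|\le|t|^{-3/2}\mathcal I(t)^{1/2}$. Therefore
\begin{equation}\label{eq:phi}
|\dot\varphi(t)|\le C\,\frac{\log|t|}{t^2},\qquad|\varphi(t)|\le C\,\frac{\log|t|}{|t|}\qquad\text{on }[-T,t_*].
\end{equation}
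For large $T_0$, these bounds make the inequalities \eqref{eq:boot} strict. Hence $t_*=-T_0$.

\smallskip
\emph{Step 2. Conclusion.} By \eqref{eq:phi}, the positions $x^T(-T_0)$ are bounded. By \eqref{eq:bounds} and the Ascoli--Arzel\`a theorem, $x^T$ converges in $C^2_{\rm loc}$, along a sequence $T\to\infty$, to a $\delta_0$-slow motion $x$. This motion is a solution by Proposition~\ref{prop:integral}, and it inherits \eqref{eq:phi} on $(-\infty,-T_0]$.
\end{proof}

\section{Uniqueness for two charges}\label{sec:unique}

Let $N=2$ and $r=r_{12}$. The charges may have any sign. What is special about two particles is that the delay and the size of the force are governed by the same distance. Indeed, $r$ is $2\delta$-Lipschitz and at least $1/\delta$, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:slowr}
r(t)\le C(1+u)\,r(\sigma(t)).
\end{equation}

\begin{prop}\label{prop:reg}
If $N=2$, every $\delta$-slow solution is of class $C^3$, and $|\ddot x|\le Cr^{-2}$, $|\dddot x|\le Cr^{-3}$.
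\end{prop}

\begin{proof}
We freeze $x$ and $\dot x$ in \eqref{eq:f} and \eqref{eq:G}. The equation $\ddot x=\Gc[x]$ then takes the linear form $\ddot x=p+\mathcal Q\ddot x$. Here $p$ collects the terms with $P_s$, and the operator $\mathcal Q$ collects those with $Q_s$.

Since $|Q_s|\le C/|z|\le C\delta$, the norm of $\mathcal Q$ on bounded continuous functions is at most $C\delta$. Thus $\ddot x=\sum_{k\ge0}\mathcal Q^kp$. By \eqref{eq:slowr}, the same bound on $\mathcal Q$ holds for the norm $\sup r^2|\psi|$, and $|p|\le Cr^{-2}$. Hence $|\ddot x|\le Cr^{-2}$.

With this bound, the time derivatives of $P_s$, $Q_s$ and $\gamma_i$ along the motion are at most $Cr^{-3}$, $Cr^{-2}$ and $Cr^{-2}$ respectively. Consider the Banach space of $C^1$ functions with the norm $\sup(r^2|\psi|+r^3|\dot\psi|)$. By \eqref{eq:jac} and \eqref{eq:slowr}, in this space $p$ has norm at most $C$ and $\mathcal Q$ has norm at most $C\delta$. So the series converges there as well.
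\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $x$ and $\tilde x$ be the two solutions and let $\delta=\delta_0$. Put $y=x-\tilde x$ and $\rho=\min\{r,\tilde r\}$. The function $\rho$ is $2\delta$-Lipschitz and at least $1/\delta$.

\smallskip
\emph{Step 1. An inequality for the difference.} For a suitable constant $C_0$, let
\[
I(t,u)=\{t':|t'-t|\le C_0(\rho(t)+u)\},\qquad Y_k(t,u)=\sup_{I(t,u)}|y^{(k)}|.
\]
We claim that
\begin{equation}\label{eq:diff}
|\ddot y(t)|\le C\int_0^\infty e^{-u/2}\Big(\frac{Y_0}{\rho(t)^3}+\frac{Y_1}{\rho(t)^2}+\frac{Y_2}{\rho(t)}\Big)\,\ud u.
\end{equation}
If $|y(t)|\ge\rho(t)/4$, this follows from Proposition~\ref{prop:reg}, which gives $|\ddot y(t)|\le C\rho^{-2}\le C|y(t)|\rho^{-3}$.

Otherwise $r(t)$ and $\tilde r(t)$ are at most $2\rho(t)$. Then the times $t^u$ and $\sigma$ of both solutions lie in $I(t,u)$. On this interval $\rho$ stays within a factor $C(1+u)$ of $\rho(t)$. The definition of $t^u$ gives $|t^u-\tilde t^u|\le CuY_1$. Evaluating $z$ and $\tilde z$ at these times and using \eqref{eq:delay}, we get
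\[
|\sigma-\tilde\sigma|+|z-\tilde z|\le D:=C(Y_0+uY_1).
\]
By Proposition~\ref{prop:reg}, the velocities that enter the two integrands \eqref{eq:G} differ by at most $Y_1+C(1+u)^2D\rho(t)^{-2}$. The accelerations differ by at most $Y_2+C(1+u)^3D\rho(t)^{-3}$. Moreover, a smooth function that is homogeneous of degree $-k<0$ varies between $z$ and $\tilde z$ by at most $C|z-\tilde z|\min\{|z|,|\tilde z|\}^{-k-1}$. Inserting these bounds in \eqref{eq:f} proves \eqref{eq:diff}.

\smallskip
\emph{Step 2. Equal data at $t=0$.} Let
\[
W(t)=\exp\Big|\int_0^t\frac{\ud t'}{\rho(t')}\Big|,\qquad\Lambda=\sup_\R\frac{\rho\,|\ddot y|}{W}.
\]
The number $\Lambda$ is finite, because $W\ge1$ and $\rho|\ddot y|\le C/\rho$. For $t>0$ we have $\dot W=W/\rho$ and, almost everywhere, $\frac{\ud}{\ud t}(\rho W)\ge(1-2\delta)W$. The situation for $t<0$ is symmetric. Integrating from $0$, we obtain the Hardy-type bounds
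\begin{equation}\label{eq:W}
|\dot y|\le\Lambda W,\qquad|y|\le2\Lambda\rho W.
\end{equation}

We also have $\int_{I(t,u)}\rho^{-1}\le C+C\delta u$. Indeed, if $u\le\rho(t)$, then $\rho\ge\rho(t)/4$ on $I(t,u)$. If $u>\rho(t)$, then the interval has length at most $Cu$, and $\rho^{-1}\le\delta$. Consequently $W\le Ce^{C\delta u}W(t)$ on $I(t,u)$.

Now \eqref{eq:diff} and \eqref{eq:W} give
\[
|\ddot y|\le C\Lambda W\rho^{-2}\le C\delta\Lambda W\rho^{-1},
\]
that is, $\Lambda\le C\delta\Lambda$. For $\delta_0$ small this forces $\Lambda=0$, and so $y=0$.

\smallskip
\emph{Step 3. Equal scattering data.} Let $e_1e_2>0$, and suppose that the data at $-\infty$ agree; the case of $+\infty$ is symmetric. As $t\to-\infty$, the functions $y$ and $\dot y$ tend to zero and $\rho$ is comparable to $|t|$. By \eqref{eq:second}, $\ddot y=O(|t|^{-5/2})$.

Assume that $\ddot y=O(|t|^{-k})$ for some $k>2$. Then $\dot y=O(|t|^{1-k})$ and $y=O(|t|^{2-k})$. In \eqref{eq:diff} we have $I(t,u)\subset[2t,t/2]$ for $u\le c|t|$. Larger values of $u$ give an exponentially small contribution, since $y$ grows at most linearly and $\dot y,\ddot y$ are bounded. Hence $\ddot y=O(|t|^{-k-1})$. By induction, $\ddot y$ decays faster than every power of $|t|$.

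Take this time $W(t)=\exp\int_0^t\rho^{-1}\,\ud t'$, without the absolute value. As $t\to-\infty$, this weight is bounded below by a negative power of $|t|$, so $\Lambda$ is again finite. The bounds \eqref{eq:W} follow by integrating from $-\infty$, and the rest of Step 2 applies without change.
\end{proof}

\end{document}
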